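# The von Neumann field algebras of Yang-Mills theory in 1+1 dimensions: a classification for all compact structure groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semi-continuum von Neumann field algebras of Brothier and Stottmeister for every compact metrizable structure group and every family of probability measures on its dual. Apart from one tracial case, the field algebra is the infinite amplification of an explicit infinite tensor product of type I algebras. The proof applies in any spatial dimension. For heat-kernel states on a compact connected Lie group we obtain a complete list. In particular, in 1+1 dimensions the limit state is faithful exactly when the inverse temperatures are summable, and the field algebra is then the injective factor of type III₁. We also characterize the elements of Thompson's groups whose Jones action extends to the weak closure. For connected structure groups, an extension for the whole group $F$ forces semifiniteness.

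## 1. Introduction

The Hamiltonian formulation of lattice gauge theory [KS] attaches a type I factor to each finite lattice. Other types can appear only in a scaling limit, and which one appears depends on the state. Yang-Mills theory in 1+1 dimensions is the first model in which to study this dependence. Its continuum quantization was treated by Dimock [Di] and by Driver and Hall [DH]. Brothier and Stottmeister [BS1, BS2] constructed it as an inductive limit over dyadic lattices, on which Thompson's groups act by Jones' method [Jo]. A family of probability measures on the dual of the structure group $G$ defines a state $\omega$ on the limit, and thus a von Neumann algebra $\mathcal M$. The leading examples are the heat-kernel states, which are given by a family $\beta$ of inverse temperatures.

Two structure theorems for $\mathcal M$ are presented in [BS1, Section 3.4] and proved in [BS2]. For abelian $G$ and a constant family of measures, $\mathcal M$ is an explicit semifinite algebra. For $G=U(1)$ and $\beta\in\ell^p$ with $p<\frac12$, it is a hyperfinite type III factor. The introduction of [BS2] leaves four matters open: non-abelian groups, the expectation that $\beta\in\ell^1$ suffices, the subtype III$_\lambda$ (expected there to be correlated with $\beta$), and a criterion for extending Jones' action. We know of no later work that settles them.

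Here we settle all four. Our main result, theorem 3.2, holds for every compact metrizable $G$, every family of measures and every spatial dimension. It gives
$$\mathcal M\,\bar\otimes\,B(\ell^2)\;\cong\;\Big(\overline{\bigotimes}_{j}(\mathcal Q_j,\omega_j)\Big)\bar\otimes\,B(\ell^2),$$
where the block-diagonal algebras $\mathcal Q_j\subset B(L^2(G))$ are read off from the convergence of explicit series. For heat-kernel states on a connected Lie group, the only factor that occurs is the injective III₁ factor $R_\infty$.

The closest earlier work is [BS2], which uses Pontryagin duality, Kakutani's theorem [Ka] and a continuity argument for ergodicity. The last two ingredients have counterparts below. In place of duality we insert independent random group elements into holonomies. The convergence condition for these insertions is of the kind known for infinite products in groups [Cs]. We then compute the flow of weights and apply the classification of injective factors.

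Section 2 fixes the setting and describes the GNS representation. Section 3 contains the structure theorem and its proof. Section 4 treats heat-kernel states, homogeneous states and Thompson's groups. Section 5 lists what remains open.

## 2. Hamiltonian lattice gauge theory: Kinematics and states

Throughout, $G$ is a non-trivial compact metrizable group with normalized Haar measure. For $\pi\in\hat G$ we write $d_\pi$ and $\chi_\pi$ for the dimension and the character, and $N_{\pi\sigma}^\tau$ for the multiplicity of $\tau$ in $\pi\otimes\sigma$. On matrices, $\operatorname{tr}$ is the normalized trace and $\|A\|_2^2=\operatorname{tr}(A^*A)$. Inner products are linear in the second argument. $R$ is the hyperfinite II₁ factor.

### 2.1. Basic constructions

Fix an increasing sequence $\gamma_0\subset_{\mathrm L}\gamma_1\subset_{\mathrm L}\cdots$ of oriented dyadic lattices of levels $0,1,\dots$, as in [BS1, Section 2.2]. We recall what this means.

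The set $E_n$ of edges of $\gamma_n$ is finite. Each $I\in E_n$ has a left half $I_0$ and a right half $I_1$ in $E_{n+1}$, where left and right refer to the coordinate axis. In spatial dimension at least two, $E_{n+1}$ also contains new edges. Repeated halving identifies each edge with a copy of $\{0,1\}^{\mathbb N}$, with left end $000\ldots$ and right end $111\ldots$. Let $\mathcal C$ be the union of these Cantor sets. The edges form a basis of compact open sets of $\mathcal C$, and distinct edges of the same level are disjoint.

The orientation marks one end of each edge as its head. The relation $\subset_{\mathrm L}$ says that the head of $I$ is also the head of the half containing it. Hence the sets $D_n$ of heads of edges in $E_n$ increase. We call the elements of $D=\bigcup_nD_n$ *sites*. Every edge contains infinitely many sites.

We read all holonomies from left to right. The configuration space is $\overline{\mathscr A}=\varprojlim G^{E_n}$, with $g_I=g_{I_0}g_{I_1}$, and it carries the limit of the Haar measures. For a site $j$, define a representation $\ell_j$ of $G$ on $L^2(G)$ by
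$$(\ell_j(h)\psi)(y)=\begin{cases}\psi(h^{-1}y)&\text{if $j$ is a left end},\\ \psi(yh)&\text{if $j$ is a right end}.\end{cases}$$
For $j\in D_n$, let $\lambda_j(h)$ act on $L^2(G^{E_n})$ as $\ell_j(h)$ in the variable of the edge with head $j$. These operators are compatible with refinement, so they also define unitaries $u_j(h)$ on $L^2(\overline{\mathscr A})$.

The algebra $\mathfrak A_n=B(L^2(G^{E_n}))$ is generated by the multiplication operators and the $\lambda_j(h)$. The connecting maps $\mathfrak A_n\to\mathfrak A_{n+1}$ are the normal unital morphisms that identify these generators. The $C^*$-inductive limit $\mathfrak A$ is the semi-continuum field algebra. We write $\lambda(h)$ for a finite product $\prod_j\lambda_j(h_j)$.

In one spatial dimension, [BS1] uses two sequences. For the left-oriented lattices, $D$ consists of all left ends and $\mathfrak A=\overleftarrow{\mathfrak A}_{\mathbf D,L}$. For the cofinal sequence, $D$ consists of all ends and $\mathfrak A=\mathfrak A_{\mathbf D,L}$.

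### 2.2. Canonical states and their representations

Let $z_\pi$ be the projection of $L^2(G)$ onto the matrix coefficients of $\pi$. For a probability measure $m$ on $\hat G$, put
$$w(\pi)=\frac{m(\pi)}{d_\pi^2},\qquad T_m=\sum_\pi w(\pi)z_\pi,\qquad \xi_m=\sum_\pi\sqrt{m(\pi)}\,\chi_\pi .$$
Then $T_m$ is a density operator, and $T_m^{1/2}$ is convolution by the unit vector $\xi_m$, which is a class function.

Given a family $\mathbf m=(m_j)_{j\in D}$, write $w_j$, $\xi_j$ and $\omega_j=\operatorname{Tr}(T_{m_j}\,\cdot\,)$ for the corresponding objects. The densities $T_n=\bigotimes_{j\in D_n}T_{m_j}$ define a coherent family of states. Its limit $\omega=\omega_{\mathbf m}$ satisfies
$$\omega(f\lambda(h))=\int f\,dg\;\prod_j\langle\xi_j,\ell_j(h_j)\xi_j\rangle .\tag{2.1}$$
The object of this article is $\mathcal M=\pi_\omega(\mathfrak A)''$. It is injective, being generated by an increasing sequence of type I factors. We set $(X,\mu)=(\hat G^D,\bigotimes_jm_j)$.

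Suppose that $\mathbf m$ is *strictly positive*, i.e. $m_j(\pi)>0$ for all $j$ and $\pi$. Put
$$\mathcal K=\bigotimes_{j\in D}(L^2(G),\xi_j),\qquad \mathcal H=L^2(\overline{\mathscr A})\otimes\mathcal K,\qquad \Omega=1\otimes\bigotimes_j\xi_j .$$
We identify $\mathcal K$ with $1\otimes\mathcal K$, and denote the variable in its $j$-th factor by $y_j$. Let $\mathcal H_n\subset\mathcal H$ be $L^2(G^{E_n}\times G^{D_n})$, tensored with the remaining $\xi_j$.

For a finite set $\Lambda\subset D$, let $g^\Lambda$ be the configuration obtained from $g$ by *inserting* $y_j^{-1}$ at each $j\in\Lambda$. That is, at any level $n$ with $\Lambda\subset D_n$, the variable $g_I$ with head $j\in\Lambda$ becomes $y_j^{-1}g_I$ for a left end and $g_Iy_j^{-1}$ for a right end. Insertions at different sites commute.

Sending an integral kernel $k$ to the function $k(g,g^{D_n})$ is a unitary from the Hilbert-Schmidt operators on $L^2(G^{E_n})$ onto $\mathcal H_n$. It sends $T_n^{1/2}$ to $\Omega$. It turns left multiplication by $f$ and by $\lambda_j(h)$ into
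$$f\otimes1\qquad\text{and}\qquad u_j(h)\otimes\ell_j(h).$$
These formulas do not depend on $n$. They therefore realize the GNS representation of $\omega$ on $(\mathcal H,\Omega)$. On $\mathcal H_n$, multiplication by a function of $g^{D_n}$ is a right multiplication, so it commutes with $\mathfrak A_n$.

### 2.3. Spin networks

**Definition 2.1.** A *spin network of level $k$* is a map $s:\mathcal C\to\hat G$ that is constant on each edge in $E_k$ and trivial off these edges. Its holonomy is the unitary matrix
$$U_{s,k}(g)=\bigotimes_{I\in E_k}s(I)(g_I).$$
Such an $s$ also has every higher level. We let $\mathcal F_s$ be the span of the entries of all the $U_{s,k}$.

Each $\mathcal F_s$ is invariant under the $u_j(h)$. By the Peter-Weyl theorem, $L^2(\overline{\mathscr A})=\bigoplus_s\overline{\mathcal F_s}$.

**Lemma 2.2.** *Let $U=U_{s,k}$.*

*(a) For finite $\Lambda\subset D$ and integrable class functions $\varphi_j$,*
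$$\int U(g^\Lambda)\prod_{j\in\Lambda}\varphi_j(y_j)\,dy=\prod_{j\in\Lambda}\Big(\frac1{d_{s(j)}}\int\varphi_j\,\overline{\chi_{s(j)}}\Big)\,U(g).$$

*(b) Let $n\ge k$. Let $b,b'\in\mathfrak A_n$ be the tensor products of the convolutions by class functions $\eta_j,\eta_j'\in L^2(G)$, $j\in D_n$. Then*
$$(\operatorname{tr}\otimes\operatorname{Tr})(b'^*UbU^*)=\prod_{j\in D_n}\frac{\langle\eta_j',\chi_{s(j)}\eta_j\rangle}{d_{s(j)}}.$$

*Proof.* The variable $y_j$ enters $U(g^\Lambda)$ once, through the matrix $s(j)(y_j^{-1})$. By Schur's lemma, the integral of this matrix against a class function is a scalar, which is found by taking the trace. This gives (a). In terms of kernels, the left side of (b) is
$$\iint\operatorname{tr}\big(U(g)U(g^{D_n})^*\big)\prod_j(\overline{\eta_j'}\eta_j)(y_j)\,dy\,dg,$$
and the adjoint of (a) applies. ∎

The basic quantity is a twisted Hellinger integral,
$$a(m,m';\pi)=\frac{\langle\xi_{m'},\chi_\pi\xi_m\rangle}{d_\pi}=\frac1{d_\pi}\sum_{\sigma,\tau}N_{\pi\sigma}^\tau\sqrt{m(\sigma)m'(\tau)} .$$
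It is non-negative, it equals $a(m',m;\bar\pi)$, and
$$1-a(m,m';\pi)=\tfrac12\int\|\xi_m(y)\pi(y)-\xi_{m'}(y)1\|_2^2\,dy .\tag{2.2}$$

## 3. The von Neumann field algebras

### 3.1. The structure theorem

Put
$$\delta_j(\pi)=1-a(m_j,m_j;\pi)=\tfrac12\int\|\pi(y)-1\|_2^2\,|\xi_j(y)|^2dy .\tag{3.1}$$

**Definition 3.1.** A representation $\pi$ is *admissible on an edge $I$* if $\sum_{j\in D\cap I}\delta_j(\pi)<\infty$. It is *admissible at a site $j$* if it is admissible on some edge containing $j$. A spin network $s$ is *admissible* if $\sum_j\delta_j(s(j))<\infty$. For $\sigma,\tau\in\hat G$ we write $\sigma\sim_j\tau$ if $N_{\pi\sigma}^\tau>0$ for some $\pi$ admissible at $j$.

The integral in (3.1) makes sense for reducible $\pi$. It gives
$$\delta_j(\bar\pi)=\delta_j(\pi),\qquad \delta_j(\pi\otimes\pi')\le2\delta_j(\pi)+2\delta_j(\pi'),\qquad d_\tau\delta_j(\tau)\le d_\pi\delta_j(\pi)\ \text{ for }\tau\subset\pi .$$
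So admissibility passes to conjugates, tensor products and subrepresentations. It follows that $\sim_j$ is an equivalence relation, and that the $\mathcal F_s$ with $s$ admissible span a $*$-algebra.

For a class $O\subset\hat G$ put $z_O=\sum_{\pi\in O}z_\pi$. Define
$$\mathcal Q_j=\bigoplus_{O\in\hat G/\sim_j}B(z_OL^2(G)),\qquad \mathcal Q=\overline{\bigotimes}_{j\in D}(\mathcal Q_j,\omega_j),\qquad \mathcal O=\prod_{j\in D}\hat G/\!\sim_j .$$
The tensor product is taken in the GNS representation of the product state, and $\mathcal O$ carries the image of $\mu$. For finite $G$, let $m_{\rm Pl}(\pi)=d_\pi^2/|G|$ be the Plancherel measure.

**Theorem 3.2.** *Let $G$ be a non-trivial compact metrizable group and $\mathbf m$ any family of probability measures on $\hat G$.*

1. *We have $\mathcal M\bar\otimes B(\ell^2)\cong\mathcal Q\bar\otimes B(\ell^2)$, and the center of $\mathcal M$ is isomorphic to $L^\infty(\mathcal O)$.*
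2. *If $G$ is finite and $\sum_j\|\xi_j-\xi_{m_{\rm Pl}}\|^2<\infty$, then $\mathcal M\cong R$. In all other cases $\mathcal M\cong\mathcal Q\bar\otimes B(\ell^2)$.*
3. *For strictly positive $\mathbf m$, the state $\omega$ is faithful on $\mathcal M$ if and only if every $\pi\in\hat G$ is admissible on every edge.*

In sections 3.2 and 3.3, all families are strictly positive.

### 3.2. A Kakutani dichotomy and the support of the limit state

**Theorem 3.3.** *The states $\omega=\omega_{\mathbf m}$ and $\omega'=\omega_{\mathbf m'}$ are quasi-equivalent if some spin network $s$ satisfies*
$$\sum_j\big(1-a(m_j,m_j';s(j))\big)<\infty .\tag{3.2}$$
*Otherwise they are disjoint.*

*Proof.* Fix $s$. Let $U=U_{s,k}$ have size $q$, and put $a_j=a(m_j,m_j';s(j))$.

Assume (3.2). For $n\geq k$, identify both $\mathcal H_n'$ and $\mathcal H_n$ with $L^2(G^{E_n}\times G^{D_n})$. Multiplication by $U(g^{D_n})$ is then a unitary $W_n:\mathbb C^q\otimes\mathcal H_n'\to\mathbb C^q\otimes\mathcal H_n$ that intertwines $\mathfrak A_n$. Let $l>n$ and $\zeta\in\mathbb C^q\otimes\mathcal H_n'$. Integrating out $y_j$ for $j\in D_l\setminus D_n$, by lemma 2.2(a) with $\varphi_j=\overline{\xi_j}\xi_j'$, gives
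$$\langle W_n\zeta,W_l\zeta\rangle=\|\zeta\|^2\prod_{j\in D_l\setminus D_n}a_j .$$
So the $W_n$ converge to an isometry $\mathbb C^q\otimes\mathcal H'\to\mathbb C^q\otimes\mathcal H$ that intertwines $\mathfrak A$. The conjugate spin network gives an isometry in the opposite direction. Hence the states are quasi-equivalent.

Assume that (3.2) fails for $s$. Let $p,p'$ be the supports of $\omega,\omega'$ in the von Neumann algebra generated by $\mathfrak A$ on $\mathcal H\oplus\mathcal H'$. The Powers-Størmer inequality [PS] states that $\|A-B\|_1\ge\|A^{1/2}-B^{1/2}\|_{\rm HS}^2$ for positive trace-class operators. Together with lemma 2.2(b), it gives
$$\big\|\operatorname{tr}\otimes\,\omega'-(\operatorname{tr}\otimes\,\omega)(U^*\cdot U)\big\|\ge2-2\prod_{j\in D_n}a_j\longrightarrow2 .$$
The supports $1\otimes p'$ and $U(1\otimes p)U^*$ of these two states are therefore orthogonal. Thus
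$$p'\mathcal F_s\,p=0 .\tag{3.3}$$
Each $\lambda(h)$ commutes with $T_n$ for large $n$. So $\operatorname{Ad}\lambda(h)$ preserves $\omega$, and $\lambda(h)$ commutes with $p$. If (3.2) fails for all $s$, then $p'f\lambda(h)p=0$ for a weakly total set of operators $f\lambda(h)$. This is disjointness. ∎

**Proposition 3.4.** *The support $p\in\mathcal M$ of $\omega$ is the projection onto $\bigoplus_{s\text{ admissible}}\overline{\mathcal F_s}\otimes\mathcal K$.*

*Proof.* The vectors $\lambda(h)f\Omega$ with $f\in\mathcal F_s$ are total in $\overline{\mathcal F_s}\otimes\mathcal K$, and $p$ commutes with $\lambda(h)$. In particular $\mathcal K\subset p\mathcal H$, and it suffices to compute $pf\Omega$. If $s$ is not admissible, then $pf\Omega=0$ by (3.3) with $\mathbf m'=\mathbf m$.

Let $s$ be admissible. By the first half of the last proof, for each $f\in\mathcal F_s$ the multiplication operators $f(g^{D_l})$ converge strongly to some $f'\in\mathcal M'$. Let $f$ be an entry of $U_{s,k}$ and let $n\geq k$. Since $g$ is recovered from $g^{D_n}$ by inserting the $y_j$, there is a finite expansion
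$$f(g)=\sum_i f_i(g^{D_n})\,b_i(y),\qquad f_i\in\mathcal F_s,\quad b_i\in C(G^{D_n}).$$
Substitute $g^{D_l\setminus D_n}$ for $g$ and let $l\to\infty$. We obtain
$$\lim_lf(g^{D_l\setminus D_n})\Omega=\sum_if_i'\,b_i\Omega\in\operatorname{span}\mathcal M'\mathcal K\subset p\mathcal H .$$
By lemma 2.2(a), the squared distance of this vector from $f\Omega$ is at most $2\sum_{j\notin D_n}\delta_j(s(j))$. This tends to zero, so $f\Omega\in p\mathcal H$. ∎

This proves part 3 of theorem 3.2. It also shows that $p$ commutes with $\mathcal F_s$ for admissible $s$. Together with (3.3), we conclude that the corner
$$\mathcal N=p\mathcal Mp$$
is generated by the restrictions to $p\mathcal H$ of the $\lambda(h)$ and of the admissible $\mathcal F_s$. The vector $\Omega$ is cyclic and separating for $\mathcal N$.

### 3.3. The flow of weights

Let $\mathcal P\subset\mathcal N$ be generated by the $\lambda(h)$. It lies in the centralizer $\mathcal N_\omega$, and
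$$\mathcal P\cong\overline{\bigotimes}_j(\mathcal P_j,\omega_j),\qquad \mathcal P_j=\ell_j(G)''\cong\bigoplus_\pi M_{d_\pi}(\mathbb C).$$
Its center is $\mathcal B=L^\infty(X,\mu)$, generated by the projections $z_\pi$ at the various sites. We also regard $\mathcal B\subset\mathcal P$ as subalgebras of the centralizer of the product state on $\mathcal Q$, and denote that state by $\omega$ too. We will show that the cores of $\mathcal N$ and $\mathcal Q$ have the same center.

**Lemma 3.5.** *For $\mathcal L=\mathcal N$ and $\mathcal L=\mathcal Q$ we have $\mathcal L_\omega'\cap\mathcal L\subset\mathcal B$.*

*Proof.* The centralizer of $\omega_j$ on $\mathcal Q_j$ contains $\bigoplus_\pi B(z_\pi L^2(G))$, whose commutant is generated by the $z_\pi$. The claim for $\mathcal Q$ follows by applying the conditional expectations onto finite tensor products.

Let $b\in\mathcal P'\cap\mathcal N$. Let $\operatorname{ad}_j(h)$ be the unitary on $\mathcal K$ given by the substitution $y_j\mapsto h^{-1}y_jh$. The unitary $u_j(h)\otimes\operatorname{ad}_j(h)$ fixes $\Omega$ and differs from $\lambda_j(h)$ by a unitary of $\mathcal M'$. It therefore fixes $b\Omega$. As $j$ leaves finite sets, $\operatorname{ad}_j(h)\to1$ strongly and uniformly in $h$. Hence
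$$\Big\|b\Omega-\int (u_j(h)\otimes1)\,b\Omega\,dh\Big\|\longrightarrow0 .$$
The left side dominates the norm of the component of $b\Omega$ in $\overline{\mathcal F_s}\otimes\mathcal K$ whenever $s(j)$ is non-trivial. A non-trivial spin network is non-trivial at infinitely many sites. Thus $b\Omega\in\mathcal K=\overline{\mathcal P\Omega}$. The $\omega$-preserving expectation onto $\mathcal P$ now gives $b\in\mathcal P$, so $b\in\mathcal B$. ∎

Let $\Delta$ be the modular operator of $(\mathcal L,\omega)$. The core $\widetilde{\mathcal L}$ is generated on $L^2(\mathcal L)\otimes L^2(\mathbb R,dr)$ by $\mathcal L\otimes1$ and the unitaries $\Delta^{it}\otimes e^{itr}$. The flow of weights is the restriction of the dual action to its center. These unitaries and $\mathcal B$ generate a copy of $L^\infty(X\times\mathbb R)$, on which the dual action translates $r$.

On $L^2(\mathcal L)$, the right action of $\mathcal B$, the left action of $\mathcal B$ and $\log\Delta$ commute. Denote their spectral variables by $x$, $x'$ and $c$. For $b\in\mathcal L$, let $\nu_b$ be their joint spectral measure in the vector $b\Omega$.

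**Lemma 3.6.** *The center of $\widetilde{\mathcal L}$ lies in $L^\infty(X\times\mathbb R)$. A function $z\in L^\infty(X\times\mathbb R)$ commutes with $b\in\mathcal L$ if and only if*
$$z(x',r+c)=z(x,r)\qquad \nu_b\otimes dr\text{-almost everywhere}.$$

*Proof.* The unitary that shifts $r$ by $\log\Delta$ commutes with $\mathcal L_\omega\otimes 1$ and fixes $\Omega\otimes L^2(\mathbb R)$ pointwise. It conjugates $\widetilde{\mathcal L}$ into $\mathcal L\bar\otimes B(L^2(\mathbb R))$, and $\Delta^{it}\otimes e^{itr}$ into $1\otimes e^{itr}$. In that picture a central element lies in $\mathcal B\bar\otimes B(L^2(\mathbb R))$ by lemma 3.5, and it commutes with the $e^{itr}$. This proves the first claim.

The same picture shows that $\Omega\otimes L^2(\mathbb R)$ is separating for $\widetilde{\mathcal L}$. In the original picture $z$ acts as $z(x',r+c)$, and $x'=x$, $c=0$ on $\Omega$. So $zb$ and $bz$ send $\Omega\otimes\eta$ to $z(x',r+c)(b\Omega\otimes\eta)$ and $z(x,r)(b\Omega\otimes\eta)$, respectively. ∎

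We describe the measures $\nu_b$ by a coupling. Fix an admissible spin network $s$. Let $(x_j,x_j')$, $j\in D$, be independent random pairs with
$$\operatorname{Prob}(x_j=\sigma,\ x_j'=\tau)=w_j(\sigma)\,\frac{d_\sigma d_\tau N_{s(j)\sigma}^\tau}{d_{s(j)}},$$
and put $c_j=\log w_j(x_j')-\log w_j(x_j)$. Counting dimensions and using Frobenius reciprocity gives three facts:

- $x_j$ has law $m_j$;
- $\mathbb E\,e^{c_j}=1$, and $x_j'$ has law $m_j$ after weighting by $e^{c_j}$;
- $\mathbb E\,e^{c_j/2}=1-\delta_j(s(j))$.

For finite $\Lambda$ and $c_\Lambda=\sum_{j\in\Lambda}c_j$, it follows that
$$\mathbb E\,(e^{c_\Lambda/2}-1)^2\le2\sum_{j\in\Lambda}\delta_j(s(j)).\tag{3.4}$$
Hence $\sum_jc_j$ converges unconditionally in probability, which defines $c_\Lambda$ for every $\Lambda\subset D$. By independence and (3.4), $e^{c_{\Lambda\cap D_n}/2}$ is Cauchy in $L^2$. So $e^{c_{\Lambda\cap D_n}}\to e^{c_\Lambda}$ in $L^1$.

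Let $x^\Lambda\in X$ agree with $x'$ on $\Lambda$ and with $x$ elsewhere. Let $r$ be an independent variable with density $\frac12e^{-|r|}$, and put
$$\Phi_\Lambda=(x^\Lambda,\ r+c_\Lambda).$$

**Lemma 3.7.** *For $z\in L^\infty(X\times\mathbb R)$, the random variable $z(\Phi_\Lambda)$ is well defined. It is continuous in probability as a function of $\Lambda\in\{0,1\}^D$.*

*Proof.* By the $L^1$-convergence above, $x^\Lambda$ has law $\mu$ after weighting by $e^{c_\Lambda}$. Put $\tilde\mu=\mu\otimes e^{-r}dr$. For every Borel set $A$ and every $\Lambda$,
$$\operatorname{Prob}(\Phi_\Lambda\in A)\le\mathbb E\int1_A(x^\Lambda,r+c_\Lambda)e^{-r}dr=\mathbb E\,e^{c_\Lambda}\!\int1_A(x^\Lambda,r)e^{-r}dr=\tilde\mu(A).$$
So null sets play no role. By (3.4), $\Lambda\mapsto\Phi_\Lambda$ is continuous in probability, which settles the case of continuous $z$. By Lusin's theorem, any $z$ agrees with a bounded continuous function off a set of arbitrarily small $\tilde\mu$-measure. The displayed bound controls the error uniformly in $\Lambda$. ∎

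**Lemma 3.8.** *Let $U=U_{s,k}$ have size $q$. Then $q^{-1}\sum_f\nu_f$, summed over the entries $f\in\mathcal N$ of $U$, is the law of $(x,x',c_D)$.*

*Proof.* Let $\mathcal N_n\subset\mathfrak A_n$ be the von Neumann algebra generated by the $\lambda_j(h)$, $j\in D_n$, and the entries of the level-$n$ holonomies of admissible spin networks. These algebras embed in $\mathcal N$, increase, and generate it. Since $T_n^{it}\in\mathcal N_n$, the modular operator $\Delta_n$ of $\mathcal N_n$ satisfies $\Delta_n^{it}f\Omega=T_n^{it}fT_n^{-it}\Omega$.

These vectors converge to $\Delta^{it}f\Omega$. This is a standard fact, cf. [Lo], and we recall the reason. In the graph inner product, the domains of the $\Delta_n^{1/2}$ are increasing closed subspaces of the domain of $\Delta^{1/2}$. Their union is dense by Kaplansky's theorem. Extend $(1+\Delta_n)^{-1}$ by zero off $\overline{\mathcal N_n\Omega}$. Then $(1+\Delta_n)^{-1}\psi$ is the graph-orthogonal projection of $(1+\Delta)^{-1}\psi$ onto the $n$-th subspace. So the resolvents converge strongly. As $(1+\Delta)^{-1}$ has neither $0$ nor $1$ as an eigenvalue, the imaginary powers converge too.

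Let $b,b'\in\mathcal B$ depend on finitely many coordinates, and let $n$ be large. Expand in the projections $z_\pi$, which are the convolutions by $d_\pi\chi_\pi$. Lemma 2.2(b) gives
$$\frac1q\sum_f\langle f\Omega,\,b'\,T_n^{it}fT_n^{-it}\,b\,\Omega\rangle=(\operatorname{tr}\otimes\operatorname{Tr})\big(b'T_n^{it}\,U\,T_n^{1-it}b\,U^*\big)=\mathbb E\big[b(x)b'(x')e^{itc_{D_n}}\big].$$
Now let $n\to\infty$. ∎

Write $x^{j\to\sigma}$ for $x$ with its $j$-th coordinate replaced by $\sigma$. Let $\mathcal Z$ be the algebra of all $z\in L^\infty(X\times\mathbb R)$ such that
$$z\big(x^{j\to\sigma},r+\log w_j(\sigma)\big)=z\big(x^{j\to\tau},r+\log w_j(\tau)\big)\quad\text{a.e., whenever }\sigma\sim_j\tau.\tag{3.5}$$

**Proposition 3.9.** *The centers of $\widetilde{\mathcal N}$ and $\widetilde{\mathcal Q}$ both equal $\mathcal Z$. The centers of $\mathcal N$ and $\mathcal Q$ both equal $L^\infty(\mathcal O)\subset\mathcal B$.*

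*Proof.* The algebra $\mathcal Q$ is generated by the elements $b=z_\tau bz_\sigma\in\mathcal Q_j$ with $\sigma\sim_j\tau$. For non-zero such $b$, the condition of lemma 3.6 is (3.5).

Every $z\in L^\infty(X\times\mathbb R)$ commutes with $\mathcal P$. By lemmas 3.6 and 3.8, $z$ is therefore central in $\widetilde{\mathcal N}$ if and only if
$$z(\Phi_D)=z(\Phi_\emptyset)\quad\text{almost surely, for every admissible }s.\tag{3.6}$$
Let $z\in\mathcal Z$. Changing one coordinate at a time gives $z(\Phi_\Lambda)=z(\Phi_\emptyset)$ for finite $\Lambda$. Lemma 3.7 then gives (3.6).

Conversely, assume (3.6). Let $\pi$ be admissible on an edge $I\ni j$. Take the coupling of the spin network that equals $\pi$ on $I$ and is trivial elsewhere. Applying (3.6) to its restriction to an edge $I'\subset I$ gives $z(\Phi_{D\cap I'})=z(\Phi_\emptyset)$. Let $I'$ shrink to $j$. Lemma 3.7 gives $z(\Phi_{\{j\}})=z(\Phi_\emptyset)$, which is (3.5) for all pairs with $N_{\pi\sigma}^\tau>0$.

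Finally, the center of either algebra consists of the functions in $\mathcal Z$ that do not depend on $r$. The conditional expectation of such a function onto finitely many coordinates depends only on their classes. These functions therefore form $L^\infty(\mathcal O)$. ∎

### 3.4. Proof of the structure theorem

We use two known results, both for algebras with separable predual.

- A properly infinite injective factor that is not of type I is determined up to isomorphism by its flow of weights. This is due to Connes, Krieger and Haagerup [Co, Kr, Ha].
- The core and the flow of weights disintegrate along the central decomposition [HS]. Two direct integrals with almost everywhere isomorphic fibres are isomorphic over the diagonal algebra [Ta, Section IV.8].

Assume first that $\mathbf m$ is strictly positive. Decompose $\mathcal N$ and $\mathcal Q$ over $o=(o_j)\in\mathcal O$. For almost every $o$, the factors $\mathcal N_o$ and $\mathcal Q_o$ are injective, and they have conjugate flows of weights by proposition 3.9. The flow does not separate type I from type II, so we distinguish two cases.

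*No non-trivial representation is admissible on any edge.* Then $\mathcal N=\mathcal P$ and $\mathcal O=X$. The fibres over $x$ are the tracial tensor products $\overline\bigotimes_jM_{d_{x_j}}(\mathbb C)$ and $\overline\bigotimes_jM_{d_{x_j}^2}(\mathbb C)$. Either both are matrix algebras, or both are isomorphic to $R$.

*Some non-trivial $\pi\in\hat G$ is admissible on an edge $I$.* We show that almost no fibre of either algebra has type I. For a class $O$ of $\sim_j$, put
$$\kappa_j(O)=\max_{\sigma\in O}\frac{m_j(\sigma)}{d_\sigma\,m_j(O)} .$$
Choose a partition of unity into minimal projections in each $\mathcal P_j$, and form their products over $j\in D_n$. In the fibre over $o$ this gives a partition of unity in the centralizer of the fibre state. Each member has mass at most $\prod_{j\in D_n}\kappa_j(o_j)$.

Suppose the fibre has type I, and let $A$ be the density operator of its state. Some member of the partition contains a top eigenvector of $A$, so it has mass at least $\|A\|$. It thus suffices to show that $\prod_j\kappa_j(o_j)=0$ almost surely.

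Call $O$ *heavy* if $\kappa_j(O)>31/32$, and put $\xi_O=m_j(O)^{-1/2}z_O\xi_j$. For heavy $O$, the maximizing $\sigma$ is one-dimensional and $\|\xi_O-\chi_\sigma\|\le\frac14$. Since $\langle\chi_\sigma,\chi_\pi\chi_\sigma\rangle=0$, we get $\langle\xi_O,\chi_\pi\xi_O\rangle/d_\pi\le\frac12$. For $j\in D\cap I$, multiplication by $\chi_\pi$ commutes with each $z_O$. Therefore
$$1-\delta_j(\pi)=\sum_Om_j(O)\frac{\langle\xi_O,\chi_\pi\xi_O\rangle}{d_\pi}\le1-\tfrac12\operatorname{Prob}(o_j\text{ is heavy}).$$
By the Borel-Cantelli lemma, almost surely only finitely many of the infinitely many $o_j$ with $j\in D\cap I$ are heavy. So the product vanishes.

In both cases $\mathcal N\bar\otimes B(\ell^2)\cong\mathcal Q\bar\otimes B(\ell^2)$ over $L^\infty(\mathcal O)$. Since $\Omega$ is cyclic, $p$ has central support $1$. Hence $\mathcal M\bar\otimes B(\ell^2)\cong\mathcal N\bar\otimes B(\ell^2)$, compatibly with the centers. This proves part 1 for strictly positive families.

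*General families.* Let $A_j$ be the support of $m_j$. Choose strictly positive $m_j^\circ$ such that $m_j=m_j^\circ(\,\cdot\mid A_j)$ and $\sum_j(1-m_j^\circ(A_j))^{1/2}<\infty$. Then $|\delta_j(\pi)-\delta_j^\circ(\pi)|\le2\|\xi_j-\xi_j^\circ\|$ is summable, so the relations $\sim_j$ are unchanged.

The indicator function of $\prod_jA_j$ is a non-zero projection in $\mathcal B^\circ$. Compressing the states on $\mathcal M^\circ$ and $\mathcal Q^\circ$ by it and normalizing gives the states belonging to $\mathbf m$. So $\mathcal M$ and $\mathcal Q$ are the direct summands cut out by its central support. In both algebras this central support is the support of its conditional expectation onto $L^\infty(\mathcal O^\circ)$. The isomorphism for $\mathbf m^\circ$ therefore restricts to one for $\mathbf m$.

*Part 2.* If $\mathcal M$ is properly infinite, then $\mathcal M\cong\mathcal M\bar\otimes B(\ell^2)$. This holds for infinite $G$, because $\mathfrak A_0$ is an infinite type I factor.

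For finite $G$, the algebra $\mathfrak A$ is UHF, and its unique trace belongs to the constant family $m_{\rm Pl}$. Suppose $\mathcal M$ has a non-zero finite summand. Then $\omega$ dominates a non-zero positive functional that is normal in the tracial representation. Restricting to $C(X)\subset\mathfrak A$ shows that $\mu$ and $m_{\rm Pl}^{\otimes D}$ are not mutually singular. Their Hellinger integral $\prod_j\langle\xi_j,\xi_{m_{\rm Pl}}\rangle$ is then positive, which gives $\sum_j\|\xi_j-\xi_{m_{\rm Pl}}\|^2<\infty$.

Conversely, if this series converges, then $1\otimes\bigotimes_j\xi_j$ is a vector of the tracial representation that induces $\omega$. Hence $\mathcal M\cong R$. ∎

**Remark 3.10** (Local algebras). The variables belonging to an edge $I$ split off as a tensor factor of $(\mathcal M,\omega)$. This factor is itself a one-dimensional model with sites $D\cap I$. So the theorem also describes the algebra localized in $I$.

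## 4. Heat-kernel states and Thompson's groups

### 4.1. Inhomogeneous heat-kernel states

Let $G$ be a compact connected Lie group of dimension $n_G$ with a bi-invariant metric. Let $c_\pi$ be the eigenvalue of $-\Delta_G$ on $z_\pi L^2(G)$, and $\rho_\beta=\sum_\pi d_\pi e^{-\beta c_\pi/2}\chi_\pi$ the heat kernel. The heat-kernel state of $\beta:D\to(0,\infty)$ is given by
$$m_j(\pi)=\frac{d_\pi^2e^{-\beta_jc_\pi/2}}{\rho_{\beta_j}(1)},\qquad\text{so that}\qquad \xi_j=\frac{\rho_{\beta_j/2}}{\sqrt{\rho_{\beta_j}(1)}}>0 .$$
Define the closed set
$$S=\Big\{u\in\mathcal C:\ \sum_{j\in D\cap I}\beta_j=\infty\ \text{ for every edge }I\ni u\Big\}.$$

**Theorem 4.1.** *For every compact connected Lie group $G\neq\{1\}$ and every $\beta$, the following hold.*

1. *The state $\omega$ is faithful if and only if $S=\emptyset$. In one spatial dimension this means $\beta\in\ell^1(D)$.*
2. *If $S\ne\mathcal C$, then $\mathcal M\cong L^\infty\big(\hat G^{D\cap S},\bigotimes_{j\in D\cap S}m_j\big)\bar\otimes R_\infty$.*
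3. *If $S=\mathcal C$, then*
$$\mathcal M\cong\begin{cases}L^\infty(X,\mu)\bar\otimes B(\ell^2)&\text{if }\sum_jm_j(\{\pi:d_\pi>1\})<\infty,\\ L^\infty(X,\mu)\bar\otimes R\bar\otimes B(\ell^2)&\text{otherwise.}\end{cases}$$

*In particular, $\mathcal M$ is a factor if and only if $D\cap S=\emptyset$, and then $\mathcal M\cong R_\infty$.*

*Proof.* Fix a non-trivial $\pi\in\hat G$. We claim that
$$\delta_j(\pi)\asymp\min(\beta_j,1),\tag{4.1}$$
with constants independent of $j$. Let $|y|$ be the distance from $y$ to the identity. The Gaussian bounds [LY] state that, for $0<t\le1$,
$$C^{-1}t^{-n_G/2}e^{-C|y|^2/t}\le\rho_t(y)\le Ct^{-n_G/2}e^{-|y|^2/(Ct)} .$$
For $\beta_j\le1$, the function $|\xi_j|^2$ then obeys bounds of the same form with $t=\beta_j$. Inserting $\|\pi(y)-1\|_2\le C'|y|$ in (3.1) gives the upper bound in (4.1).

For the lower bound, $\|\pi(\exp Y)-1\|_2\ge\frac12\|d\pi(Y)\|_2$ for small $Y$, and $d\pi\ne0$ because $G$ is connected. Integrating over $|Y|\le\sqrt{\beta_j}$ proves the bound for small $\beta_j$. The remaining range follows because $\delta_j(\pi)$ is a positive continuous function of $\beta_j$ that tends to $1$ at infinity.

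So a non-trivial $\pi$ is admissible on $I$ exactly when $\beta$ is summable on $I$. Since edges are compact, part 1 follows from theorem 3.2. Moreover,
$$\mathcal Q_j=B(L^2(G))\ \text{ for }j\notin S,\qquad \mathcal Q_j=\bigoplus_\pi M_{d_\pi^2}(\mathbb C)\ \text{ for }j\in S,$$
and $\omega_j$ is tracial in the second case. If $S=\mathcal C$, the fibre of $\mathcal Q$ over $x$ is $R$ or a matrix algebra, according as $d_{x_j}>1$ for infinitely or finitely many $j$. The Borel-Cantelli lemmas give part 3.

Let $S\ne\mathcal C$. Then $\beta_j\to0$ along a sequence of distinct sites outside $S$. We apply the following criterion of Araki and Woods [AW] to $\overline\bigotimes_{j\notin S}(B(L^2(G)),\omega_j)$. Suppose that, in a sequence of distinct tensor factors, there are pairs of disjoint finite sets of eigenvalues, matched bijectively. Suppose the matched ratios tend uniformly to $\theta$, and the masses of the first sets have infinite sum. Then $\theta$ lies in the asymptotic ratio set. If all $\theta\in(0,1)$ do, the factor is $R_\infty$.

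Fix $0<\varepsilon<t$. Consider the two windows
$$\beta_jc_\pi/2\in[1,1+\varepsilon]\qquad\text{and}\qquad\beta_jc_\pi/2\in[1+t,1+t+\varepsilon].$$
By Weyl's law, for small $\beta_j$ each contains at least $c(\varepsilon)\beta_j^{-n_G/2}$ eigenvalues, counted with multiplicity. The eigenvalues of $T_{m_j}$ from the first window are at least a constant times $\beta_j^{n_G/2}$. Matching this many eigenvalues from the two windows gives mass at least $c'(\varepsilon)>0$, with ratios between $e^{-t-\varepsilon}$ and $e^{-t+\varepsilon}$. Letting $\varepsilon\to0$ slowly along the sequence verifies the criterion for $\theta=e^{-t}$.

The sites outside $S$ thus contribute $R_\infty$. This factor absorbs the fibres contributed by the sites in $S$, which are matrix algebras or $R$. This proves part 2. ∎

**Remark 4.2** (The geometric family). In one spatial dimension, [BS1] considers $\beta_j=2^{-\tau n}$, where $n$ is the level at which $j$ first appears, and obtains type III for $G=U(1)$ and $\tau>2$. By theorem 4.1, for every compact connected Lie group the algebra is $R_\infty$ for $\tau>1$ and semifinite for $\tau\le1$.

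**Remark 4.3** (Other types). Beyond heat-kernel states, all types III$_\lambda$, $0\le\lambda\le1$, occur already for $U(1)$. Let $\mathcal R$ be an infinite tensor product of matrix algebras with eigenvalue lists $(\theta_{n,i})_i$. Enumerate the sites. At the $n$-th site, spread each mass $\theta_{n,i}$ uniformly over its own block of $2^n$ consecutive integers. The generating character then has $\delta\le2^{-n}$ at this site, so all characters are admissible everywhere. Hence $\mathcal M\cong\mathcal R\bar\otimes R\bar\otimes B(\ell^2)$.

### 4.2. Homogeneous states

**Corollary 4.4.** *Let $G$ be any non-trivial compact metrizable group, and let all $m_j$ equal one strictly positive measure $m$.*

1. *If $G$ is finite and $m=m_{\rm Pl}$, then $\mathcal M\cong R$.*
2. *If $G$ is abelian and no non-trivial translation of $\hat G$ preserves $m$, then $\mathcal M\cong L^\infty[0,1]\bar\otimes B(\ell^2)$.*
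3. *In all other cases $\mathcal M\cong L^\infty[0,1]\bar\otimes R\bar\otimes B(\ell^2)$.*

*Proof.* A representation $\pi$ is admissible exactly when $\delta_j(\pi)=0$. By (3.4), $w$ is then constant on each class. So $T_m$ is scalar on each block of $\mathcal Q_j$, and the blocks are finite-dimensional. There is a single class only in case 1, and otherwise $\mathcal O$ has no atoms. All blocks are one-dimensional exactly in case 2. In case 3, a block of size at least two occurs at infinitely many sites almost surely, so almost every fibre of $\mathcal Q$ is $R$. ∎

Thus the homogeneous heat-kernel states of a non-abelian connected Lie group give type II$_\infty$, whereas those of $U(1)$ give type I$_\infty$ as found in [BS2].

### 4.3. Jones' actions of Thompson's groups

Let the spatial dimension be one, with either of the two sets of sites from section 2.1. Thompson's groups $F\subset T\subset V$ act on $\mathcal C$ by replacing prefixes. They preserve $D$ and the distinction between left and right ends. Jones' action on $\mathfrak A$ is given by
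$$\alpha_v(\lambda_j(h))=\lambda_{vj}(h),\qquad \alpha_v(f(g_I))=f(g_{vI})\quad\text{for all sufficiently small edges }I .$$

**Theorem 4.5.** *Let $\mathbf m$ be strictly positive.*

1. *For $v\in V$, the automorphism $\alpha_v$ extends to an automorphism of $\mathcal M$ if and only if $\sum_j\big(1-a(m_j,m_{vj};s(j))\big)<\infty$ for some spin network $s$. For heat-kernel states, this is equivalent to $\sum_j\|\xi_j-\xi_{vj}\|^2<\infty$.*
2. *Suppose that $G$ is connected and that $\alpha_v$ extends for every $v\in F$. Then $\mathcal M$ is semifinite, and $\omega$ is a trace on $p\mathcal Mp$.*

*Proof.* By (2.1), $\omega\circ\alpha_v$ belongs to the family $(m_{vj})_j$. The automorphism extends exactly when this state is quasi-equivalent to $\omega$, so theorem 3.3 gives the criterion. By (2.2), the criterion implies
$$\sum_j\big\||\xi_j|-|\xi_{vj}|\big\|^2<\infty .\tag{4.2}$$
If all $\xi_j$ are positive, (4.2) is in turn the criterion for the trivial spin network. This proves part 1.

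For part 2 we use a binary tree in the Schreier graph of $F$. The resulting transience of that graph is known from work of Kaimanovich [Km], see also [Mi]. Suppose that $\pi\in\hat G$ is admissible on an edge. Choose a smaller edge $I$ inside it that touches neither end of the spatial interval. There are $v_0,v_1\in F$ mapping $I$ affinely onto its second and third quarter, respectively. Let $j_0$ be the left end of $I$. The sites $v_{i_k}\cdots v_{i_1}j_0$ lie in $I$ and are distinct for distinct words.

Choose $i_1,i_2,\dots\in\{0,1\}$ independently and uniformly, and put $j_k=v_{i_k}j_{k-1}$. By (4.2) for $v_0$ and $v_1$,
$$\mathbb E\,\big\||\xi_{j_k}|-|\xi_{j_{k-1}}|\big\|^2\le C\,2^{-k}.$$
So almost surely $|\xi_{j_k}|$ converges in $L^2(G)$ to a unit vector $\eta$. Admissibility gives $\delta_{j_k}(\pi)\to0$, and hence $\int\|\pi(y)-1\|_2^2\,\eta(y)^2dy=0$. Thus $\ker\pi$ has positive Haar measure, so it is open. Since $G$ is connected, $\pi$ is trivial.

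It follows that $p\mathcal Mp=\mathcal P$, on which $\omega$ is a trace. As $p$ has central support $1$, the algebra $\mathcal M$ is semifinite. ∎

**Remark 4.6** (Connectedness is needed). Take $G=\mathbb Z_2$, the left-oriented lattices and $0<\lambda<1$. Let $m_j=(\frac1{1+\lambda},\frac\lambda{1+\lambda})$ at the sites $1-2^{-k}$, and let $m_j$ be uniform elsewhere. Each element of $F$ changes this family at only finitely many sites, so Jones' action of $F$ extends. The exceptional sites accumulate only at the right end of the interval, which is not a site. Hence $\mathcal Q_j=M_2(\mathbb C)$ for all $j$, and $\mathcal M$ is the Powers factor of type III$_\lambda$.

## 5. Conclusion

For the states considered here, the structure of the field algebra reduces to that of an infinite tensor product, whose factors are determined by the series $\sum_j\delta_j(\pi)$. For a connected structure group and a strictly positive family, a non-trivial modular time evolution is incompatible with Jones' action of $F$.

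Three limitations remain. The isomorphism of theorem 3.2 comes from the classification of injective factors, and we do not claim that it respects the state or the locality structure. In two or more spatial dimensions, the heat-kernel states belong to the strong-coupling part of the Kogut-Susskind Hamiltonian, so Gibbs states with a magnetic term are not covered. Finally, the extension to compact quantum groups proposed in [BS1, BS2] is not treated here.

## References

[AW] H. Araki, E. J. Woods, *A classification of factors*, Publ. RIMS 4 (1968).

[BS1] A. Brothier, A. Stottmeister, *Canonical quantization of 1+1-dimensional Yang-Mills theory: an operator-algebraic approach*, arXiv:1907.05549.

[BS2] A. Brothier, A. Stottmeister, *Operator-algebraic construction of gauge theories and Jones' actions of Thompson's groups*, Comm. Math. Phys. 376 (2020), arXiv:1901.04940.

[Co] A. Connes, *Classification of injective factors*, Ann. of Math. 104 (1976).

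[Cs] I. Csiszár, *On infinite products of random elements and infinite convolutions of probability distributions on locally compact groups*, Z. Wahrsch. Verw. Gebiete 5 (1966).

[DH] B. Driver, B. Hall, *Yang-Mills theory and the Segal-Bargmann transform*, Comm. Math. Phys. 201 (1999).

[Di] J. Dimock, *Canonical quantization of Yang-Mills on a circle*, Rev. Math. Phys. 8 (1996).

[Ha] U. Haagerup, *Connes' bicentralizer problem and uniqueness of the injective factor of type III₁*, Acta Math. 158 (1987).

[HS] U. Haagerup, E. Størmer, *Equivalence of normal states on von Neumann algebras and the flow of weights*, Adv. Math. 83 (1990).

[Jo] V. F. R. Jones, *Some unitary representations of Thompson's groups F and T*, J. Comb. Algebra 1 (2017).

[Ka] S. Kakutani, *On equivalence of infinite product measures*, Ann. of Math. 49 (1948).

[Km] V. Kaimanovich, *Thompson's group F is not Liouville*, arXiv:1602.02971.

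[Kr] W. Krieger, *On ergodic flows and the isomorphism of factors*, Math. Ann. 223 (1976).

[KS] J. Kogut, L. Susskind, *Hamiltonian formulation of Wilson's lattice gauge theories*, Phys. Rev. D 11 (1975).

[Lo] R. Longo, *A simple proof of the existence of modular automorphisms in approximately finite-dimensional von Neumann algebras*, Pacific J. Math. 75 (1978).

[LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).

[Mi] P. Mishchenko, *Boundary of the action of Thompson group F on dyadic numbers*, arXiv:1512.03083.

[PS] R. Powers, E. Størmer, *Free states of the canonical anticommutation relations*, Comm. Math. Phys. 16 (1970).

[Ta] M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.
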